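# Kernels and cokernels of block Toeplitz operators: beyond scalar type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Câmara and Partington described the kernel of a Toeplitz operator with a $2\times2$ symbol $G$ in terms of one solution of $Gf=g$. They deduced that the kernel is often of scalar type, and proved a $2\times2$ form of Coburn's lemma. We treat arbitrary $m\times n$ symbols on $H^p$, $1<p<\infty$. We describe the kernel from any number of solutions, give a unique normal form for all block Toeplitz kernels, and determine exactly which pairs of subspaces occur as $(\ker T_G,\ker T_G^*)$. We also answer a question of Câmara and Partington on minimal kernels and a question of O'Loughlin on maximal tuples.

## 1. Introduction

### 1.1 Notation

We work on the unit circle with normalized Lebesgue measure. Pointwise statements hold almost everywhere. For $p=2$ this setting is equivalent to the half-plane setting of [CP20]. Throughout, $1<p<\infty$ and $1/p+1/q=1$.

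Let $\mathcal N^+$ be the Smirnov class, $\mathcal N$ its field of fractions, and $\mathcal N^-=\bar z\,\overline{\mathcal N^+}$. Then $H^p=\mathcal N^+\cap L^p$ and $H^p_-:=\bar z\,\overline{H^p}=\mathcal N^-\cap L^p$. The Riesz projections are $P_\pm$. Membership of vectors and matrices in these classes is entrywise, and a subscript, as in $H^p_n$, gives the length of a column. Matrices with no rows or no columns are allowed.

For a measurable $m\times n$ matrix function $G$, put
$$\ker_pG=\{f\in H^p_n:\ Gf\in H^p_-\}.$$
This is the kernel of $T_G=P_+G$ on its natural domain. If $G$ is bounded, $\ker_qG^*$ is the kernel of the adjoint of $T_G$. A *Toeplitz kernel* is a space $\ker_pG$ with $G$ bounded.

The *rank* of a subset of $\mathcal N^n$ is the dimension of its span over $\mathcal N$. For subsets of $\overline{\mathcal N}^{\,n}$ we use the field $\overline{\mathcal N}$. A nonzero element of either field is nonzero almost everywhere. Considering minors shows that independence over the field is the same as pointwise independence. In particular, a kernel is of *scalar type* (a space of scalar functions times one vector function) exactly when its rank is at most one.

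Call an $n\times r$ matrix $\Theta\in H^\infty$ *primitive* if $\Theta^*\Theta=I$ and, for measurable $h$, the condition $\Theta h\in\mathcal N^+$ implies $h\in\mathcal N^+$. By Lemma 1 below, every $\mathcal N$-subspace of $\mathcal N^n$ has a primitive basis $\Theta$, and there is a primitive $\Theta_c$ such that $[\Theta,\overline{\Theta_c}]$ is unitary.

### 1.2 Previously known results

* **Câmara and Partington [CP20]** treat $m=n=p=2$. Their Theorem 3.1 describes the kernel from one solution of $Gf=g$ when $\det G\ne0$ almost everywhere. They give sufficient conditions for scalar type, and an explicit formula under corona hypotheses (Theorem 3.13). They show that the scalar factor is nearly invariant (Theorem 3.16). Their Theorem 3.7 says that if $\det G\not\equiv0$, then $\ker T_G$ or $\ker T_{G^*}$ is of scalar type.
* **Câmara, Rodman and Spitkovsky [CRS]** obtain Coburn's property for classes of $n\times n$ symbols under corona hypotheses.
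* **Chalendar, Chevrot and Partington [CCP]** represent nearly invariant subspaces of $H^2_n$, including Toeplitz kernels, as isometric images of backward shift invariant subspaces. **Chevrot [C]** extends Hayashi's classification [H] to vector functions. His formulation uses outer functions whose range is a constant subspace of $\mathbb C^n$.
* **O'Loughlin [O]** shows that each single vector in $H^p_n$ lies in a smallest Toeplitz kernel, and studies finite sets. The question for arbitrary closed subspaces was asked in [CP14, §5]. For $p=2$ he determines which kernels are generated by one function and finds generating pairs in some cases. He asks how many functions are needed in general [O, §3.1]. The recent work [CCD] on maximal functions concerns scalar symbols.

Primitive matrices are the inner and co-outer matrices of superoptimal approximation theory. Their unitary completions are due to Vasyunin. The idea of using them to split a symbol comes from Peller–Young, Alexeev–Peller and Peller–Treil [PY, AP, PT], who apply it to badly approximable functions.

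### 1.3 Results

The first theorem is a form of [CP20, Theorem 3.1] for any matrix size and any number of solutions, with no invertibility hypothesis.

Let $G$ be a measurable $m\times n$ matrix and $F$ any measurable $n\times k$ matrix. Let $A$, and then $\Theta$, be primitive bases of
$$\{g\in\mathcal N^m:\bar g\in\operatorname{ran}GF\}\quad\text{and}\quad\{f\in\mathcal N^n: f\in\operatorname{ran}F,\ Gf\in\operatorname{ran}\bar A\},$$
where ranges are pointwise. Put
$$\sigma=A^TG\Theta,\qquad \tau=A_c^*G\,\overline{\Theta_c}.$$
The matrices $A,\Theta,\sigma$ depend only on $F$ and $GF$, and $\sigma$ has size at most $k\times k$.

Let $\mathcal S$ be the set of $s$ for which there exist $f_s\in H^p$ and $g_s\in H^p_-$ with $\Theta_c^Tf_s=s$ and $A_c^*g_s=\tau s$. Fix one such pair for each $s\in\mathcal S$.

**Theorem A (description from solutions).**

1. $\ker_pG=\{f_s+\Theta h:\ s\in\mathcal S,\ h\in H^p,\ \sigma h+A^T(Gf_s-g_s)\in H^p_-\}$.
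2. The elements of $\ker_pG$ that lie pointwise in $\operatorname{ran}F$ form the space $\Theta\ker_p\sigma$.
3. If the columns of $F$ are a maximal $\mathcal N$-independent subset of $\ker_pG$, then $\ker_pG=\Theta\ker_p\sigma$.

Corollary 2 gives a closed formula in the scalar-type case, and removes the corona hypotheses from [CP20, Theorem 3.13].

A *normal pair of type $(r,d)$*, where $0\le d\le r\le n$, consists of a primitive $n\times r$ matrix $\Theta$ and a measurable $d\times r$ matrix $u$ such that $uu^*=I_d$ and $\ker_pu$ has rank $r$. We identify $(\Theta,u)$ with $(\Theta Q,RuQ)$ for constant unitary matrices $Q,R$.

**Theorem B (normal form and generators).**

1. The map $(\Theta,u)\mapsto\Theta\ker_pu$ is a bijection from normal pairs onto the Toeplitz kernels in $H^p_n$. Each kernel therefore has a well-defined *type* $(r,d)$. Each has an $n\times n$ symbol.
2. If $G$ is bounded and $K=\ker_pG$, then $K$ has type $(\operatorname{rank}K,\operatorname{rank}GK)$.
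3. Every subset $E\subset H^p_n$ lies in a smallest Toeplitz kernel $K_{\min}(E)$, and $\operatorname{rank}K_{\min}(E)=\operatorname{rank}E$.
4. If $K$ has type $(r,d)$, the least cardinality of a set $E$ with $K_{\min}(E)=K$ is $r$ when $d=r$, and $r+1$ when $d<r$.

Parts 3 and 4 answer the questions in [CP14] and [O]. Every type occurs, as the symbol $\operatorname{diag}(\bar zI_d,0_{r-d},I_{n-r})$ shows.

The next theorem is our main result.

**Theorem C (all kernel–cokernel pairs).** Let $K\subset H^p_n$ and $L\subset H^q_m$ be Toeplitz kernels of types $(r,d)$ and $(r_*,d_*)$. Put
$$\delta=n-r-d_*,\qquad \delta_*=m-r_*-d.$$
There is a bounded $m\times n$ symbol $G$ with $\ker_pG=K$ and $\ker_qG^*=L$ if and only if
$$\delta=\delta_*=0\qquad\text{or}\qquad \delta>0\ \text{ and }\ \delta_*>0. \tag{1}$$

The inequalities $\delta,\delta_*\ge0$ come from Coburn's classical argument. The new assertions are that $\delta$ and $\delta_*$ can vanish only together, and that there is no other relation between kernel and cokernel.

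The last theorem gives a necessary and sufficient condition for scalar type. Write $\operatorname{Re}M=(M+M^*)/2$.

**Theorem D (criterion).** Let $G$ be a bounded $m\times n$ symbol, and let $\ker_2G$ have type $(r,d)$. Then $d$ is the largest rank of an $n\times m$ matrix $\psi\in H^\infty$ satisfying
$$\operatorname{Re}(zG\psi)\ge\psi^*\psi. \tag{2}$$
If $G$ is injective on a set of positive measure, then $\ker_2G$ is of scalar type if and only if every such $\psi$ has rank at most one.

Besides basic scalar Hardy space theory, we use the following standard facts [N].

* A closed $z$-invariant subspace $\mathcal M\subset L^2_r$ with $\bigcap_{j\ge0}z^j\mathcal M=0$ equals $UH^2_d$, where $d\le r$ and $U^*U=I_d$. The matrix $U$ is unique up to a constant unitary factor on the right (Beurling–Lax–Halmos).
* A square matrix in $H^p$ with nonzero determinant factors as $JO$, where $J$ is square and inner, $O\in H^p$, and $O^{-1}\in\mathcal N^+$.

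## 2. Description from solutions

The following lemma is known (see [AP]). We include a proof in the form needed.

**Lemma 1.** Every $r$-dimensional $\mathcal N$-subspace $V\subset\mathcal N^n$ has a primitive basis $\Theta$, unique up to a constant unitary factor on the right. There is a primitive $n\times(n-r)$ matrix $\Theta_c$ with
$$\Theta_c^T\Theta=0,\qquad \Theta\Theta^*+\overline{\Theta_c}\,\Theta_c^T=I.$$
For every primitive $\Theta$ and measurable $h$,
$$\Theta h\in H^p\iff h\in H^p,\qquad \bar\Theta h\in H^p_-\iff h\in H^p_-. \tag{3}$$

*Proof.* Clearing denominators, we can define $V$ by linear equations with coefficients in $H^\infty$. So $V\cap H^2_n$ is closed and $z$-invariant, and it spans $V$ over $\mathcal N$. Hence $V\cap H^2_n=\Theta H^2_r$ with $\Theta\in H^\infty$ and $\Theta^*\Theta=I$.

Suppose $\Theta h\in\mathcal N^+$. Then $\Theta h$ satisfies the equations of $V$, and $o\Theta h\in V\cap H^2_n$ for some bounded scalar outer function $o$. Thus $oh\in H^2$ and $h\in\mathcal N^+$. So $\Theta$ is primitive.

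Any primitive basis satisfies $\Theta H^2_r=V\cap H^2_n$, which gives uniqueness. Take $\Theta_c$ to be a primitive basis of $\{g\in\mathcal N^n:g^T\Theta=0\}$. Then $[\Theta,\overline{\Theta_c}]$ is square with orthonormal columns. Finally, (3) follows from primitivity, the identity $|\Theta h|=|h|$, and complex conjugation. ∎

**Proof of Theorem A.** By construction, $G\Theta$ has range in $\operatorname{ran}\bar A$. Since $\bar AA^T+A_cA_c^*=I$, we get
$$G\Theta=\bar A\sigma,\qquad A_c^*G=\tau\Theta_c^T.$$

If $f\in\ker_pG$, then $s=\Theta_c^Tf$ belongs to $\mathcal S$, because $\tau s=A_c^*Gf$. Also $\Theta_c^T(f-f_s)=0$, so (3) gives $f=f_s+\Theta h$ with $h\in H^p$.

For any $f$ of this form, $A_c^*(Gf-g_s)=\tau s-\tau s=0$. Therefore
$$Gf-g_s=\bar A\big(\sigma h+A^T(Gf_s-g_s)\big).$$
Part 1 follows from (3).

Now let $f\in\ker_pG$ lie in $\operatorname{ran}F$. Then $\overline{Gf}$ lies in the space defining $A$, so $f$ lies in the space defining $\Theta$. Thus $f=\Theta h$ and $Gf=\bar A\sigma h$, and (3) gives $h\in\ker_p\sigma$. The reverse inclusion follows from $G\Theta=\bar A\sigma$. This proves part 2, and part 3 is a special case. ∎

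For a nonzero column $f\in\mathcal N^+$, write $[f]=\gamma o$. Here $\gamma$ is the greatest common inner divisor of the entries of $f$, and $o$ is outer with $|o|=|f|$. Put $[0]=0$.

**Corollary 2.** Let $G$ be measurable, let $0\ne f\in\mathcal N^+$, and suppose $g=Gf\in\overline{\mathcal N^+}$. Then the formula
$$\ker_pG=\frac{f}{[f]}\;\ker_p\!\Big(\,\overline{[\bar g]}\,\big/\,[f]\Big) \tag{4}$$
holds in each of the following cases.

(a) The kernel is of scalar type, and $f$ is any nonzero element of it.

(b) We have $m=n=p=2$, $f\in H^2$, $\bar g\in H^2$, and $\det G=\bar a/b$ with $a,b$ invertible in $H^\infty$.

*Proof.* The column $\Theta=f/[f]$ is primitive. Indeed, if $\Theta h\in\mathcal N^+$, then $h\in\mathcal N$. The inner denominator of $h$, in lowest terms, divides every entry of $\Theta$ and is therefore constant.

If $g\ne0$, then $A=\bar g/[\bar g]$ is primitive for the same reason, and $G\Theta=\bar A\,\overline{[\bar g]}/[f]$. If $g=0$, then $G\Theta=0$. In both cases (3) shows that the right side of (4) consists of the kernel elements pointwise parallel to $f$.

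This proves (a). In case (b), every $\varphi\in\ker_2G$ satisfies
$$b^{-1}\det(f,\varphi)=\bar a^{-1}\det(g,G\varphi)\in H^1\cap H^1_-=\{0\},$$
so $\varphi$ is parallel to $f$. ∎

Thus the scalar factor can always be taken to be an explicit scalar Toeplitz kernel, with an isometric multiplier. The normalization by $|f|$ matters. For the kernel $\mathbb C\,(1+z,1-z)^T$, the first-coordinate normalization of [CP20] gives the factor $\mathbb C(1+z)$. This is not a Toeplitz kernel: since $(1+z)^{-1}\in\overline{\mathcal N^+}$, every scalar Toeplitz kernel containing $1+z$ contains $1$.

## 3. Producing new solutions

The next estimate is the analytic ingredient in Theorems B and C. Its $L^2$ case, and the weight used, go back to Koosis [K]. The proof adapts M. Riesz's argument for even exponents.

For $W\in L^1$ with $W\ge1$, let $\Omega$ be its Herglotz integral. Then $\operatorname{Re}\Omega\ge1$ in the disc, $\Omega$ is outer, $\Omega(0)=\|W\|_1$, and $\operatorname{Re}\Omega=W$ on the circle.

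**Lemma 3.** Put $\omega=W/|\Omega|$. Then $0<\omega\le1$ and $\log\omega\in L^1$. If $y$ is measurable and $|y|\le C\omega$, then $\int|P_\pm y|^pW<\infty$ for every finite $p$.

*Proof.* The assertions about $\omega$ follow from the properties of $\Omega$. We may assume that $y$ is real and $|y|\le\omega$.

Let $\Phi=y+i\tilde y$ be the Herglotz integral of $y$, using the same letters for harmonic extensions. Since $y$ is bounded and $W\in L^1$, it suffices to show that $\int\tilde y^{\,\ell}W<\infty$ for each even $\ell\ge2$.

The function $\alpha=\arg\Omega$ is harmonic with values in $(-\pi/2,\pi/2)$, and $\omega=\cos\alpha$ on the circle. Cosine is concave on $[-\pi/2,\pi/2]$. Jensen's inequality for the Poisson integral therefore gives $|y(z)|\le\cos\alpha(z)$ in the disc, that is,
$$|y|\,|\Omega|\le\operatorname{Re}\Omega. \tag{5}$$

Since $|y|\le1$, the binomial theorem gives
$$\Phi^\ell=(i\tilde y)^\ell+R,\qquad |R|\le2^\ell|y|(1+|\tilde y|)^{\ell-1}.$$
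Let $\int_\rho$ denote the mean over the circle $|z|=\rho<1$. The mean value property gives
$$\Big|\int_\rho\Phi^\ell\Omega\Big|=|\Phi(0)|^\ell\,\Omega(0)\le\|W\|_1.$$
Taking real parts and using (5), we obtain
$$\int_\rho\tilde y^{\,\ell}\operatorname{Re}\Omega\le\|W\|_1+2^\ell\int_\rho(1+|\tilde y|)^{\ell-1}\operatorname{Re}\Omega.$$

Choose $C_\ell$ so that $2^\ell(1+t)^{\ell-1}\le t^\ell/2+C_\ell$ for all $t\ge0$. Then
$$\int_\rho\tilde y^{\,\ell}\operatorname{Re}\Omega\le2(1+C_\ell)\|W\|_1.$$
Let $\rho\to1$ and apply Fatou's lemma. ∎

**Lemma 4.** Let $G$ be measurable, and let the columns of $F_1$ lie in $\ker_pG$. Suppose that a matrix $X\in H^p$ satisfies
$$GX=GF_1Y,\qquad \log^+\|Y\|\in L^1.$$
Then there is a bounded scalar outer function $w$ such that
$$f_\xi:=wX\xi-F_1P_+(wY\xi)\in\ker_pG$$
for every column $\xi\in H^\infty$. In particular, the columns of $X$ lie in the $\mathcal N$-span of $\ker_pG$.

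*Proof.* Apply Lemma 3 with $W=1+\|F_1\|^p+\|GF_1\|^p$. Choose $w$ outer with $|w|=\omega/(1+\|Y\|)$, and put $y=wY\xi$. Then $|y|\le C\omega$.

Hence $F_1P_+y\in\mathcal N^+\cap L^p$, so $f_\xi\in H^p$. Moreover,
$$Gf_\xi=GF_1(y-P_+y)=GF_1P_-y\in\mathcal N^-\cap L^p.$$
For the last assertion, let $\xi$ run through the standard basis vectors. ∎

**Lemma 5.** Let $0\neq w\in H^\infty$ and $l\ge1$. There exist $\xi_1,\dots,\xi_l\in H^\infty$ such that $1,w\xi_1,\dots,w\xi_l$ are linearly independent over $\overline{\mathcal N}$.

*Proof.* We first show that the functions $e^{jz}$, $j\ge0$, are independent over $\overline{\mathcal N}$. Otherwise, conjugating and clearing denominators gives
$$\sum_{j=0}^Jc_j(z)e^{j/z}=0$$
on the circle, with $c_j\in H^\infty$ and $c_J\ne0$. The left side is analytic for $0<|z|<1$ and bounded for $1/2<|z|<1$. By dominated convergence its Laurent coefficients vanish, so it vanishes in the punctured disc. This is impossible, because the term $j=J$ dominates as $z\to0$ along the positive axis.

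So the functions $we^{jz}$ are independent. The function $1$ has at most one representation as a finite combination of them. Choose $l$ exponents $j$ that do not occur in such a representation. ∎

## 4. Proof of Theorem B

**Step 1. Normal pairs give Toeplitz kernels.** For a normal pair, put
$$G_0=\begin{bmatrix}u\Theta^*\\ \Theta_c^T\end{bmatrix}.$$
If $f\in\ker_pG_0$, then $\Theta_c^Tf\in H^p\cap H^p_-=\{0\}$. It follows from Lemma 1 that $\ker_pG_0=\Theta\ker_pu$. The matrix $G_0$ has $d+n-r\le n$ rows, so adding zero rows gives a square symbol.

**Step 2. Minimal kernels.** Let $E\subset H^p_n$ have rank $r$, and let $\Theta$ be a primitive basis of its span. Then $E=\Theta E_0$, where $E_0\subset H^p_r$ has rank $r$. Define
$$\mathcal M=\{g\in L^2_r:\ g^*h\in\mathcal N^-\text{ for all }h\in E_0\}.$$
This is a $z$-invariant subspace. To see that it is closed, fix $h$ and choose a bounded outer function $o$ with $oh$ bounded. The condition $g^*h\in\mathcal N^-$ is then equivalent to the closed condition $\bar o\,g^*h\in H^2_-$.

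Let $F_0$ have $r$ independent columns from $E_0$. If $g\in\bigcap_jz^j\mathcal M$, then $F_0^*g\in\bigcap_jz^j\mathcal N^+=\{0\}$, so $g=0$. Therefore $\mathcal M=UH^2_d$ with $d\le r$ and $U^*U=I$.

Put $u=U^*$. The columns of $U$ lie in $\mathcal M$, so $E_0\subset\ker_pu$. Thus $(\Theta,u)$ is a normal pair and $E\subset\Theta\ker_pu$.

Suppose $G$ is bounded and $E\subset\ker_pG$. The columns of $(G\Theta)^*$ lie in $\mathcal M$. Hence $G\Theta=B^*u$ with $B\in H^2\cap L^\infty=H^\infty$, and so $\Theta\ker_pu\subset\ker_pG$.

This proves part 3. Taking $E$ to be a Toeplitz kernel proves surjectivity in part 1.

**Step 3. A finite test set.** Let $G$ be bounded, and put $K=\ker_pG$, $r=\operatorname{rank}K$ and $t=\operatorname{rank}GK$. Let $F_1$ have $t$ columns in $K$ whose images under $G$ are independent. Extend it to a matrix $F=[F_1,F_2]$ of $r$ independent columns in $K$. Then
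$$GF_2=GF_1Y$$
for a matrix $Y$ over $\overline{\mathcal N}$. In particular $\log^+\|Y\|\in L^1$.

*Claim.* There is a set $E\subset K$, consisting of the columns of $F$ and, if $t<r$, one further function, such that every bounded $G'$ with $E\subset\ker_pG'$ satisfies
$$G'F_2=G'F_1Y. \tag{6}$$

If $t=r$, there is nothing to prove. Otherwise, apply Lemma 4 with $X=F_2$, choose $\xi$ by Lemma 5 with $l=r-t$, and take $f_\xi$ as the further function.

Let $E\subset\ker_pG'$, and put $Z=G'F_2-G'F_1Y$. This is a matrix over $\overline{\mathcal N}$, and
$$Z\,(w\xi)=G'f_\xi-G'F_1P_-(wY\xi).$$
The right side has entries in $\overline{\mathcal N}$. The choice of $\xi$ forces every row of $Z$ to vanish, which proves the claim.

Every element of $K$ lies pointwise in $\operatorname{ran}F$. So (6) gives, for bounded $G'$,
$$K\subset\ker_pG'\quad\Longrightarrow\quad\operatorname{rank}G'K\le\operatorname{rank}GK. \tag{7}$$
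By symmetry, $\operatorname{rank}GK$ is the same for all bounded symbols with kernel $K$. For the symbol $G_0$ of a normal pair representing $K$, it equals $\operatorname{rank}(u\Theta^*F)=d$, since $\Theta^*F$ is invertible. This proves part 2.

**Step 4. The upper bound in part 4.** Let $K=\Theta\ker_pu$ for a normal pair of type $(r,d)$. Choose $F_1$ with $d$ columns in $K$ such that $u\Theta^*F_1$ is invertible.

Write $u\Theta^*F_1=\bar zM^*$ with $M\in H^p$, and factor $M=JO$ with $J$ inner and $O^{-1}\in\mathcal N^+$. Then $u\Theta^*F_1J=\bar zO^*$, so the columns of $F_1J$ also lie in $K$. Replacing $F_1$ by $F_1J$, we may assume that
$$u\Theta^*F_1=\bar zO^*.$$

Apply Step 3 to $G_0$ and this $F_1$. We obtain $F$, $Y$, and a set $E$ with $r$ elements if $d=r$, and at most $r+1$ otherwise. Let $G'$ be bounded with $E\subset\ker_pG'$, and put
$$C=zG'F_1(O^*)^{-1}\in\overline{\mathcal N^+}.$$
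Then $G'F_1=Cu\Theta^*F_1$. By (6) and the identity $u\Theta^*F_2=u\Theta^*F_1Y$, also $G'F_2=Cu\Theta^*F_2$. Since $F=\Theta\Theta^*F$ and $\Theta^*F$ is invertible,
$$G'\Theta=Cu,\qquad C\in\overline{\mathcal N^+}. \tag{8}$$

For $h\in\ker_pu$, it follows that $G'\Theta h=Cuh\in\mathcal N^-\cap L^p$. Hence $K\subset\ker_pG'$, and so $K=K_{\min}(E)$.

**Step 5. The lower bound in part 4.** If $K=K_{\min}(E)$, then $E$ has rank $r$ and therefore at least $r$ elements.

Suppose it has exactly $r$, forming the columns of $\Theta F_0$. Choose a bounded outer function $o$ such that $oF_0^{-1}$ is bounded, and put $G'=\bar z\bar oF_0^{-1}\Theta^*$. Then $G'\Theta F_0=\bar z\bar oI_r$. Thus $E$, and hence $K$, is contained in $\ker_pG'$, and $\operatorname{rank}G'K=r$. By (7), $d=r$.

**Step 6. Uniqueness.** Suppose $(\Theta,u)$ and $(\Theta',u')$ give the same kernel $K$. They have the same type by Step 3. Both $\Theta$ and $\Theta'$ are primitive bases of the span of $K$, so we may assume $\Theta'=\Theta$.

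Applying (8) with $G'=u'\Theta^*$ gives $u'=Cu$, where $C=u'u^*\in\overline{H^\infty}$. By symmetry, $C^*=uu'^*\in\overline{H^\infty}$. So $C$ is constant, and $CC^*=u'u'^*=I$. ∎

In particular, the nonzero scalar-type Toeplitz kernels are exactly the spaces $\Theta K_0$. Here $\Theta\in H^\infty_n$ is any column with $|\Theta|=1$ and no common inner divisor, and $K_0$ is any nonzero scalar Toeplitz kernel, possibly $H^p$.

## 5. Proof of Theorem C

We begin with Coburn's argument. If $G$ is measurable, $f\in\ker_pG$ and $l\in\ker_qG^*$, then $l^*(Gf)\in H^1_-$ and $(G^*l)^*f\in H^1$. These are the same function, so
$$l^*Gf=0. \tag{9}$$

### Necessity

By Theorem B(2), necessity follows from the next proposition, which also covers unbounded symbols.

**Proposition 6.** Let $G$ be a measurable $m\times n$ matrix, $K=\ker_pG$ and $L=\ker_qG^*$. Let $r,d,r_*,d_*$ be the ranks of $K,GK,L,G^*L$, and define $\delta,\delta_*$ as in Theorem C. Then $\delta,\delta_*\ge0$. If $\log^+\|G\|\in L^1$, then $\delta=0$ if and only if $\delta_*=0$.

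*Proof.* Choose $F_1$ with $d$ columns in $K$ whose images under $G$ are independent. Choose $\Lambda$ with $r_*$ independent columns in $L$. By (9), the ranges of $GF_1$ and $\Lambda$ are pointwise orthogonal in $\mathbb C^m$. Hence $\delta_*\ge0$. Interchanging $(G,p)$ and $(G^*,q)$ gives $\delta\ge0$.

Now suppose $\log^+\|G\|\in L^1$ and $\delta_*=0$. Then, pointwise,
$$\operatorname{ran}GF_1=(\operatorname{ran}\Lambda)^\perp.$$
The matrix $\Lambda^*G=(G^*\Lambda)^*$ has entries in $\mathcal N$ and rank $d_*$. Its null space in $\mathcal N^n$ has dimension $n-d_*$. Let the columns of $X\in H^\infty$ be a basis of that null space.

Since $\Lambda^*GX=0$, we have $GX=GF_1Y$ for some $Y$. We can compute $Y$ as the inverse of a nonsingular $d\times d$ submatrix of $GF_1$ times the corresponding rows of $GX$. That inverse has entries in $\overline{\mathcal N}$, so $\log^+\|Y\|\in L^1$.

By Lemma 4, the columns of $X$ lie in the $\mathcal N$-span of $K$. Thus $r\ge n-d_*$, and $\delta=0$. The reverse implication follows by symmetry. ∎

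The integrability assumption cannot be dropped. Let $G=(\bar z,\ x)$, where $x\ge1$ and $\log x\notin L^1$. No nonzero $h\in H^p$ has $xh\in L^p$. Hence $K=\mathbb C(1,0)^T$ and $L=0$, which gives $\delta=1$ and $\delta_*=0$.

### Sufficiency

Assume (1). We first find a bounded $\delta_*\times\delta$ matrix $X$ with
$$\ker_pX=0,\qquad \ker_qX^*=0. \tag{10}$$
If $\delta=\delta_*$, take $X=I$.

Otherwise both numbers are positive. Choose disjoint arcs $I_{ij}$, for $1\le i\le\delta_*$ and $1\le j\le\delta$, whose union omits an arc. Let $X_{ij}$ be the indicator function of $I_{ij}$. If $h\in\ker_pX$, then $Xh\in H^p_-$ vanishes on the omitted arc, so $Xh=0$. Then $h_j$ vanishes on $I_{1j}$, so $h=0$. The same argument applies to $X^*$.

Write $K=\Theta\ker_pu$ and $L=\Psi\ker_qv$ in normal form. Split the columns of the complementary matrices as
$$\Theta_c=[B,D],\qquad \Psi_c=[A,C],$$
where $B,D,A,C$ have $d_*,\delta,d,\delta_*$ columns respectively. Define
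$$G=\bar A\,u\,\Theta^*+\Psi\,v^*B^T+\bar C\,X\,D^T. \tag{11}$$

Since $G\Theta=\bar Au$, we have $K\subset\ker_pG$.

Conversely, let $f\in\ker_pG$. Because $\Psi^*\overline{\Psi_c}=0$,
$$v^*B^Tf=\Psi^*Gf\in H^p_-.$$
Thus $B^Tf\in\ker_pv^*$. By (9), applied to the symbol $v^*$, the function $v^*B^Tf$ is pointwise orthogonal to each element of $\ker_qv$. That kernel has full rank $r_*$, so $v^*B^Tf=0$. Since $vv^*=I$, we get $B^Tf=0$.

Consequently
$$Gf=\overline{\Psi_c}\begin{bmatrix}u\Theta^*f\\ XD^Tf\end{bmatrix}.$$
By (3), both blocks of the column lie in $H^p_-$. Then (10) gives $D^Tf=0$. Hence $\Theta_c^Tf=0$, so $f=\Theta h$ with $h\in H^p$, and the first block says that $h\in\ker_pu$. Therefore $\ker_pG=K$.

Finally,
$$G^*=\bar B\,v\,\Psi^*+\Theta\,u^*A^T+\bar D\,X^*C^T$$
has the form (11) with the roles of the two kernels exchanged. The same argument gives $\ker_qG^*=L$. ∎

**Corollary 7.**

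1. If $G$ is a measurable $n\times n$ matrix and $\det G\not\equiv0$, then
$$\operatorname{rank}\ker_pG+\operatorname{rank}\ker_qG^*\le n.$$
2. The pairs $(K,L)$ arising from bounded $n\times n$ symbols with $\det G\not\equiv0$ are exactly the pairs of Toeplitz kernels of types $(r,r)$ and $(r_*,r_*)$ with $r+r_*\le n$. Each such pair arises from a unitary-valued symbol.
3. A Toeplitz kernel in $H^2_n$ of type $(r,d)$ is the kernel of a bounded self-adjoint Toeplitz operator if and only if $r+d\le n$.

*Proof.* If $G$ is invertible on a set of positive measure, then $d=r$ and $d_*=r_*$, because all these ranks are constant almost everywhere. Proposition 6 gives part 1 and the necessity in part 2.

Under the conditions of part 2, $u$ and $v$ are unitary and $\delta=\delta_*\ge0$. With $X=I$, formula (11) becomes
$$G=[\bar A,\Psi,\bar C]\ \operatorname{diag}(u,v^*,I)\ [\Theta,\bar B,\bar D]^*,$$
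a product of unitary matrices.

For part 3, take $L=K$, so that $\delta=\delta_*=n-r-d$. Necessity follows from Theorem C. For sufficiency, take $\Psi=\Theta$, $v=u$, $A=B$, $C=D$ and $X=I$. Then (11) is self-adjoint. ∎

For $n=1$, part 1 is Coburn's lemma. For $n=2$ it contains [CP20, Theorem 3.7], and part 2 supplies the converse. For example, any two scalar-type kernels of type $(1,1)$ in $H^2_2$ are the kernels of a single Toeplitz operator and its adjoint.

## 6. Proof of Theorem D

For scalar unimodular symbols, (2) is related to the classical nonuniqueness criterion in Nehari's problem, due to Adamyan, Arov and Krein. Division by a Herglotz integral is the device used in that theory; see [G, Chapter IV] and [K].

**A solution of rank $d$.** Choose $F_1$ with $d$ columns in $\ker_2G$ whose images are independent. Then $M=(zGF_1)^*$ is a $d\times m$ matrix in $H^2$ of rank $d$.

Let $\Omega$ be the Herglotz integral of $W=1+\|F_1\|^2+\|M\|^2$, and put $\psi=F_1M/\Omega$. Then $\psi\in\mathcal N^+\cap L^\infty=H^\infty$, it has rank $d$, and $zG\psi=M^*M/\Omega$. Hence
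$$\operatorname{Re}(zG\psi)=\frac{W\,M^*M}{|\Omega|^2}\ \ge\ \frac{M^*F_1^*F_1M}{|\Omega|^2}=\psi^*\psi.$$

**No solution has larger rank.** Let $\psi$ satisfy (2) and have rank $t$. Put $T=T_{zG}$. For $h\in H^2_m$,
$$\|\psi h\|_2^2\le\operatorname{Re}\langle zG\psi h,h\rangle=\operatorname{Re}\langle\psi h,T^*h\rangle,$$
so $\|\psi h\|_2\le\|T^*h\|_2$.

The closure of $\psi H^2_m$ is $JH^2_t$ for some inner matrix $J$. Thus $\psi=JO$, where $O\in H^\infty$ and $OH^2_m$ is dense in $H^2_t$. In particular, $O(0)$ has rank $t$. For $c\in\mathbb C^t$,
$$|\langle h,O(0)^*c\rangle|=|\langle(Oh)(0),c\rangle|\le|c|\,\|\psi h\|_2\le|c|\,\|T^*h\|_2.$$

So $T^*h\mapsto\langle h,O(0)^*c\rangle$ is a well-defined bounded functional on the range of $T^*$. By the Riesz representation theorem, there is $f_c\in H^2_n$ with $Tf_c=O(0)^*c$. This means that $zGf_c\in O(0)^*c+H^2_-$, and hence $f_c\in\ker_2G$.

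As $c$ runs through a basis of $\mathbb C^t$, the analytic functions $\overline{zGf_c}$ have independent values at $0$. They are therefore independent over $\mathcal N$, and $d\ge t$.

If $G$ is injective on a set of positive measure, then $d=r$. Since scalar type means $r\le1$, the last assertion of the theorem follows. ∎
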